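# Minimax quantiles for the partially functional linear model under heavy tails and arbitrary dependence

Claude

*Autonomous unpublished manuscript*

## Abstract

We study regression on a random curve and $p$ bounded scalar covariates, with a slope in a reproducing kernel Hilbert space and a $p_0$-sparse coefficient vector. Lv, He and Wang proved the prediction rate $n^{-2r/(2r+1)}+p_0\log p/n$ under light tails and several conditions on the dependence between the two predictors. We determine, up to constants, the minimax $(1-\delta)$-quantiles of the prediction error and of the coefficient error, jointly in the sample size, dimension, sparsity, confidence level and strength of dependence. At fixed confidence, the optimal rate $n^{-2r/(2r+1)}+p_0\log(ep/p_0)/n$ needs no assumption on the dependence, and $4r+2$ moments of the curve suffice, while fewer do not in general. The results hold once $n\gtrsim p_0\log(p/\delta)$, and below this order the minimax error is infinite. Under the lower eigenvalue condition of Lv, He and Wang, a sequence of convex programs attains the rates.

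## 1 Introduction

The partially functional linear model (PFLM) relates a response to a curve $X\in\mathcal L_2(\mathcal T)$ and a vector $Z\in\mathbb R^p$ through
$$
Y=\langle X,f^*\rangle_{\mathcal L_2}+Z^T\gamma^*+\varepsilon . \tag{1.1}
$$
The error $\varepsilon$ is standard normal and independent of $U=(X,Z)$. The slope $f^*$ lies in a reproducing kernel Hilbert space $\mathcal H_K$. The vector $\gamma^*$ has at most $p_0$ nonzero entries, of arbitrary size. We observe $n$ independent copies of $(U,Y)$.

Lv, He and Wang (2021), henceforth LHW, analysed least squares with a kernel penalty and an $\ell_1$ penalty. Their main theorem bounds the squared prediction error by a multiple of $n^{-2r/(2r+1)}+p_0\log(2p)/n$, where $r>1/2$ describes an eigenvalue decay. It assumes that $Z$ is bounded and that a norm of $X$ has Gaussian tails. It also makes four demands on the linear regression of $Z$ on $X$:

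- the residual covariance has a positive smallest eigenvalue;
- the covariance of the fitted part is bounded;
- the fitted part is uniformly bounded;
- the regression slopes are bounded in $\mathcal H_K$.

Their lower bound contains $\log(p/p_0)$ in place of $\log p$. We ask which of these hypotheses are needed, what the error becomes without them, and for which sample sizes the rate is attainable.

### 1.1 Our Contributions

First, Theorem 1 gives a convex refitting of the LHW estimator that attains $n^{-2r/(2r+1)}+p_0\log(ep/p_0)/n$. It drops the last three demands, weakens the first, and replaces Gaussian tails by $4r+2$ moments. It also estimates $\gamma^*$ optimally, however rough the regression of $Z$ on $X$ may be.

Second, Theorem 2 needs no eigenvalue condition at all when $\|\gamma^*\|_2$ is bounded. Combining the two theorems removes the first demand as well. For prediction, a lower bound on $\mathbb EZZ^T$ is enough, even if every $Z_l$ is a linear functional of $X$. This estimator involves a search over supports.

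Third, Theorem 3 gives matching lower bounds. They show the exact cost of heavy tails and of dependence at every confidence level, and they locate the sample size threshold at $p_0\log(p/\delta)$.

### 1.2 Related Work

Cai and Yuan (2012) found the rate $n^{-2r/(2r+1)}$ without scalar covariates, and Zhang and Lei (2020) allowed a growing number of them. Wang, Zhao, Yu and Willett (2022) treat sparse scalar covariates, functional responses and discretely observed curves. They assume Gaussian predictors, bounded coefficients, two-sided eigenvalue bounds and a correlation of at most $3/4$ between the two predictors. Their sparse term is $p_0\log(p\vee n)/n$. For partially linear models, see Müller and van de Geer (2015), whose conditions require $n\gtrsim p_0^2\log p$, and Yu, Levine and Cheng (2019). Quantile risk in linear regression is studied by El Hanchi, Maddison and Erdogdu (2024).

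For bounded covariates, restricted eigenvalue bounds that are uniform over supports can fail in our range of $n$ (Błasiok et al., 2019). Candès and Plan (2011) avoid them for isotropic designs, at the cost of a factor $1+(p_0\log^5p/n)^{1/2}$ in the error. Kueng and Gross (2014) consider anisotropic designs. Neither paper has a functional predictor.

Several of our tools are borrowed. Lemma 5 adapts the golfing scheme of Gross (2011). Lemma 1 is the forward and reverse martingale argument of Aden-Ali et al. (2023). Lemma 2 is a localized width bound of the kind in Bellec (2019). Penalties with exponent $1+1/\log p$ appear in Koltchinskii (2009), and the telescoping step is standard in online learning (Orabona, 2019). The subspace examples in our last lower bound follow Candès, Romberg and Tao (2006) and Haviv and Regev (2016).

### 1.3 Paper Organization

Section 2 defines the estimator, Section 3 states the results, and Section 4 lists what remains open. Appendix A proves the theorems, using lemmas proved in Appendix B.

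## 2 Problem Statement and Proposed Method

### 2.1 Notation

For $\theta=(f,h)\in\mathcal H_K\times\mathbb R^p$, put $g_\theta(U)=\langle X,f\rangle_{\mathcal L_2}+Z^Th$ and $\|g\|^2=\mathbb Eg(U)^2$. Write $\theta^*=(f^*,\gamma^*)$ and $g^*=g_{\theta^*}$. We assume $\|f^*\|_K\le1$, which is a matter of rescaling $K$. For $1\le p_0\le p$, set
$$
L_0=\log(ep/p_0),\qquad L_1=\log(ep),\qquad n_0=\lceil n/2\rceil .
$$
The letters $c,C$ denote positive constants that may change between occurrences.

### 2.2 Kernel Method

Let $K$ be a Mercer kernel of infinite rank with integral operator $L_K$, and put $W=L_KX$. Then $\langle X,f\rangle_{\mathcal L_2}=\langle W,f\rangle_K$ and $\|W\|_K=\|L_{K^{1/2}}X\|_{\mathcal L_2}$. Assume $\mathbb E\|W\|_K^2<\infty$. The eigenvalues $s_1\ge s_2\ge\cdots$ of $\mathbb E[W\otimes W]$ are those used by LHW. Define
$$
d(\mu)=\sum_{\ell\ge1}\min(1,s_\ell/\mu^2).
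$$

### 2.3 Regularized Estimation and Refitting

The method has parameters $\kappa,\mu,\lambda>0$. We first *trim* the sample, replacing $U_i$ by $0$ whenever $\|W_i\|_K>\kappa$.

Let $\mathbf Z$ be the trimmed design matrix, $\mathbf y$ the response vector, and $\mathbb K=(\langle W_i,W_l\rangle_K)_{i,l\le n}$. Let $\mathbb D$ be the lower triangular matrix with positive diagonal such that
$$
\mathbb D^T\mathbb D=\{I+\mathbb K/(n\mu^2)\}^{-1}.
$$
Write $a_i^T$ for the rows of $\mathbb D\mathbf Z$, and put $\tilde{\mathbf y}=\mathbb D\mathbf y$. For a vector $x$, define the ridge fit
$$
T_jx=\arg\min_f\Big\{\sum_{i\le j}(x_i-\langle W_i,f\rangle_K)^2+n\mu^2\|f\|_K^2\Big\}.
$$

**First pass.** For $n_0<j\le n$, let $\hat\gamma_j$ minimize $\sum_{i\le j}(\tilde y_i-a_i^T\gamma)^2+n\lambda\|\gamma\|_1$. This is the LHW estimator on the first $j$ trimmed observations, with $f$ profiled out.

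**Second pass.** Put $\alpha=1/L_1$ and $b=n\lambda/(50L_1)$, and define the convex penalty
$$
\Omega(\gamma)=\sum_{l=1}^p\int_0^{|\gamma_l|}\{1+\min(x/b,1)^\alpha\}\,dx .
$$
For $n_0\le j\le n$, let $\tilde\gamma_j$ minimize
$$
G_j(\gamma)=\sum_{i\le n_0}(\tilde y_i-a_i^T\gamma)^2+\sum_{n_0<i\le j}(a_i^T\hat\gamma_i-a_i^T\gamma)^2+n\lambda\Omega(\gamma).
$$
Thus each response in the second half is replaced by its fitted value at the time it arrives. In both passes we take the minimizer of least Euclidean norm.

**Output.** Let $(\bar f,\bar\gamma)$ be the average of $(T_j(\mathbf y-\mathbf Z\tilde\gamma_j),\tilde\gamma_j)$ over $n_0\le j<n$, and put $\bar g=g_{(\bar f,\bar\gamma)}$.

## 3 Main Results: Minimax Rates

### 3.1 Upper Bounds

Fix a confidence parameter $t\ge1$.

**Condition A** (identifiability). For some $\Lambda\in(0,1]$ and $\nu\ge0$, and all $(f,h)$,
$$
\Lambda^2\|h\|_2^2\le\|g_{(f,h)}\|^2+\nu^2\|f\|_K^2 .
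$$

**Condition B** (design). $|Z_l|\le1$ for every $l$.

**Condition C** (trimming level). $\kappa\ge1$ and $\mathbb E[\|W\|_K^2\mathbf 1\{\|W\|_K>\kappa\}]\le\kappa^2t/n$.

The lower eigenvalue condition of LHW is Condition A with $\nu=0$. At the other extreme, the marginal condition $\mathbb EZZ^T\succeq2\Lambda^2I$ implies Condition A with $\nu^2=s_1$, whatever the dependence between $X$ and $Z$.

Condition C only fixes $\kappa$. If $\mathbb E\|W\|_K^q\le1$ and $t\le n$, one may take $\kappa=(n/t)^{1/q}$. Under the Gaussian tails of LHW, one may take $\kappa^2\asymp\log(en/t)$.

**Theorem 1.** *There are absolute constants $C_0,C$ with the following property. Suppose that Conditions A–C hold, that $n\ge3$ and $\mu\ge\nu$, and that*
$$
\begin{aligned}
n&\ge C_0\Lambda^{-2}p_0\{\log(np)+t\},\\
n\mu^2&\ge C_0(\kappa^2t+\log n),\\
n\lambda^2&\ge C_0\{L_0+\mu^2(L_1+t)\}.
\end{aligned}\tag{3.1}
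$$
*Put $\rho^2=\mu^2+p_0\lambda^2/\Lambda^2$. With probability at least $1-Ce^{-t}$,*
$$
\|\bar g-g^*\|^2\le C\Big\{\rho^2+\frac{d(\mu)}n\Big\},\qquad
\Lambda^2\|\bar\gamma-\gamma^*\|_2^2+\lambda\|\bar\gamma-\gamma^*\|_1\le C\rho^2 .
$$

If $s_\ell\lesssim\ell^{-2r}$, then $d(\mu)\lesssim\mu^{-1/r}$. Take $\mu^2\asymp n^{-2r/(2r+1)}+\kappa^2t/n+\nu^2$ and the smallest admissible $\lambda$. This gives
$$
\|\bar g-g^*\|^2\lesssim n^{-\frac{2r}{2r+1}}+\frac{p_0\log(ep/p_0)}{\Lambda^2n}+\frac{\kappa^2t}n+\nu^2 . \tag{3.2}
$$
Replacing $L_0$ by $L_1$ in the choice of $\lambda$ gives the rate of LHW, with tuning that depends on neither $p_0$ nor $\Lambda$.

To estimate $\gamma^*$ we take the smallest admissible $\mu$, which requires no eigenvalue decay. For fixed $t$, Gaussian tails and $\nu=0$, the squared error is then of order $(p_0L_0+\log n)/n$. The term $\log n/n$ does not appear in LHW. Appendix A.3 shows that it is unavoidable without their assumptions on the regression of $Z$ on $X$.

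The term $\nu^2$ in (3.2) is not optimal for large $\nu$. The next theorem allows us to reduce it.

**Theorem 2.** *Suppose that Conditions B and C hold, that $\|\gamma^*\|_2\le R$, and that $n\ge3$ and $n\mu^2\ge\kappa^2t+\log n$. There is a linear predictor $\check g$, computed from the data and $(p_0,R,\kappa)$, such that with probability at least $1-Ce^{-t}$,*
$$
\|\check g-g^*\|^2\le C\Big\{\mu^2+\frac{d(\mu)+p_0L_0+R^2p_0(L_0+t)}n\Big\},
$$
*where $C$ is an absolute constant.*

### 3.2 Lower Bounds

Fix $r>1/2$, $2<q<\infty$ and $0\le\nu\le1$. Let $\mathcal P$ consist of all models (1.1) that satisfy Condition A with $\Lambda=1/4$ and this $\nu$, Condition B, and
$$
\mathbb E\|W\|_K^q\le1,\qquad s_\ell\le\ell^{-2r},\qquad\|f^*\|_K\le1,\qquad\|\gamma^*\|_0\le p_0 .
$$
Define the minimax quantile
$$
R_g(\delta)=\inf\Big\{x:\ \text{some estimator }\hat g\text{ satisfies }\sup_{\mathcal P}\mathbb P(\|\hat g-g^*\|^2>x)\le\delta\Big\}.
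$$
Define $R_\gamma(\delta)$ in the same way for the loss $\|\hat\gamma-\gamma^*\|_2^2$.

**Theorem 3.** *Let $0<\delta\le1/16$ and $t=\log(1/\delta)$. All constants below depend only on $r$ and $q$.*

*(a) If $n\ge Cp_0\log(p/\delta)$, then*
$$
\begin{aligned}
R_g(\delta)&\asymp n^{-\frac{2r}{2r+1}}+\frac{p_0\log(ep/p_0)}n+\Big(\frac tn\Big)^{1-2/q}+\nu^2\,\frac{p_0t}n,\\
R_\gamma(\delta)&\asymp\frac{p_0\log(ep/p_0)}n+\Big(\frac tn\Big)^{1-2/q}+\nu^2 .
\end{aligned}
$$

*(b) If $n\le cp_0\log(p/\delta)$, then $R_g(\delta)=R_\gamma(\delta)=\infty$.*

For fixed $\delta$, the prediction rate does not depend on $\nu$. Dependence between the predictors affects prediction only at high confidence, although it can make $\gamma^*$ impossible to estimate. Again for fixed $\delta$, the moment term is dominated by $n^{-2r/(2r+1)}$ exactly when $q\ge4r+2$.

The estimator of Section 2.3 attains $R_\gamma$ for every $\nu$. It attains $R_g$ whenever $\nu^2\lesssim R_g$, in particular under the eigenvalue condition of LHW. Part (b) shows that a bound uniform in $\gamma^*$ needs a sample size condition, which is not displayed in their theorem.

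## 4 Conclusion

For bounded scalar covariates, Theorem 3 determines the minimax errors and the required sample size up to constants. We do not know whether $R_g$ can be attained in polynomial time when $\nu$ is of order one. We have not proved Theorem 1 for the LHW estimator without refitting. Our tuning uses $r$ and the tail level, and uses $p_0$ to obtain the sharp logarithm. Adaptation to these quantities is not addressed.

## Appendix A. Proofs of the Theorems

Write $k=p_0$ and $t'=t+\log n$. Fix a set $S$ of size $k$ containing the support of $\gamma^*$. Constants $C$ do not depend on $C_0$, which is chosen last. In A.1 and A.2 there are finitely many random steps, each failing with probability $O(e^{-t})$, and we work where all succeed.

The response of a trimmed observation affects no estimate, so we take it to be $\varepsilon_i$. Then $\mathbf y=\mathbf Wf^*+\mathbf Z\gamma^*+\varepsilon$, where $\mathbf Wf=(\langle W_i,f\rangle_K)_i$.

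Let $\mathbb K_j$ and $\mathbb D_j$ be the leading $j\times j$ blocks, and put
$$
M_j=\{I+\mathbb K_j/(n\mu^2)\}^{-1}=\mathbb D_j^T\mathbb D_j,\qquad m_j=(M_j)_{jj}.
$$
These matrices act on the first $j$ entries of a vector. The ridge problem defining $T_jx$ has minimum $x^TM_jx$ and residual $M_jx$. Triangularity and the leave-one-out identity for ridge regression give
$$
(\mathbb Dx)_j=(M_jx)_j/\sqrt{m_j}=\sqrt{m_j}\,\{x_j-\langle W_j,T_{j-1}x\rangle_K\}. \tag{A.1}
$$
We also have $M_j\preceq I$, $\|\mathbb D\mathbf Wf^*\|_2^2\le n\mu^2$, and $(M_j)_{ii}\ge\{1+\kappa^2/(n\mu^2)\}^{-1}\ge1/2$. For $\theta=(f,h)$, define
$$
V_j(\theta)=\sum_{i\le j}g_\theta(U_i)^2+n\mu^2\|f\|_K^2,\qquad Q_j(h)=\sum_{i\le j}(a_i^Th)^2=\min_fV_j(f,h).
$$
The minimum is attained at $\theta_j(h)=(-T_j\mathbf Zh,h)$.

### A.1 Proof of Theorem 1

**Step 1: the design.** For $s\in\{t,t'\}$, put
$$
\Delta_s(\theta)=\frac{V_{n_0}(\theta)^{1/2}+\kappa\sqrt s\,\|f\|_K+\sqrt{L_1+s}\,\|h_{S^c}\|_1}{\Lambda\sqrt n}.
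$$
Call $w\in\mathbb R^S$ *$s$-certified* if
$$
|w^Th_S|\le\|w\|_2\{C\Delta_s(\theta)+\|h_S\|_2/n\}\quad\text{for all }\theta=(f,h), \tag{A.2}
$$
with the constant of Lemma 5. By that lemma, each fixed $w$ is $s$-certified with probability at least $1-e^{-s}$.

Let $\mathcal R$ be the set of covariate values for which $\|W\|_K\le\kappa$, $\|Z\|_\infty\le1$ and $Z_S$ is $t'$-certified. This set depends only on the first $n_0$ observations. Union bounds and Markov's inequality give the following with probability at least $1-5e^{-t}$:

1. The $k$ coordinate vectors are $t'$-certified.
2. Fixed subgradients of $\|\cdot\|_1$ and of $\Omega$ at $\gamma^*$, restricted to $S$, are $t$-certified.
3. All trimmed $U_j$ with $j>n_0$ lie in $\mathcal R$.
4. For a fresh $Z$, the conditional probability that $Z_S$ is not $t'$-certified is at most $1/n$.

Item 1 gives $\|h_S\|_2\le C\sqrt k\,\Delta_{t'}\le C\sqrt{kt'}\,\Delta_t$. Since $kt'\le n$, the last term of (A.2) can be absorbed into the first.

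The subgradients in item 2 have entries bounded by $2$, and both penalties dominate the $\ell_1$ norm on $S^c$. Apply (A.2) at $\theta_{n_0}(h)$ and use (3.1). For either penalty $\Omega'$,
$$
\Omega'(\gamma^*+h)-\Omega'(\gamma^*)\ge\tfrac34\|h_{S^c}\|_1-C\Lambda^{-1}\sqrt{k/n}\;Q_{n_0}(h)^{1/2}. \tag{A.3}
$$

For $U\in\mathcal R$, (A.2) and (3.1) give $|Z_S^Th_S|\le V_{n_0}^{1/2}/(4\sqrt t)+\kappa\|f\|_K+\|h_{S^c}\|_1$. Also $2\kappa\|f\|_K\le V_{n_0}^{1/2}/(4\sqrt t)$. Hence
$$
g_\theta(U)^2\le\frac{V_{n_0}(\theta)}{2t}+8\|h_{S^c}\|_1^2\qquad(U\in\mathcal R). \tag{A.4}
$$
Take $\theta=\theta_{j-1}(h)$ and use (A.1) and item 3. For $j>n_0$ and all $h$,
$$
(a_j^Th)^2\le\frac{Q_{j-1}(h)}{2t}+8\|h_{S^c}\|_1^2 . \tag{A.5}
$$

**Step 2: the empirical error.** Let $F_j(\gamma)=\sum_{i\le j}(\tilde y_i-a_i^T\gamma)^2+n\lambda\Omega'(\gamma)$, with either penalty. In the expansion of $F_j(\gamma^*+h)$, the cross term is $-2\langle\mathbf Wf^*+\varepsilon,M_j\mathbf Zh\rangle$.

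Its first part is at most $2\sqrt n\,\mu\,Q_j(h)^{1/2}$ in absolute value. For the second part, apply Lemma 2 conditionally on the design, with $\mathbb B=M_j\mathbf Z$ and $u=t'$, and note that $\|M_j\mathbf Zh\|_2^2\le Q_j(h)$. By (3.1), $k+t'\le n\rho^2$ and $2\sqrt{2nL_0}\le n\lambda/4$. Together with (A.3), this yields, for all $j\ge n_0$ and all $h$,
$$
F_j(\gamma^*+h)-F_j(\gamma^*)\ge\tfrac12Q_j(h)+\tfrac12n\lambda\|h_{S^c}\|_1-Cn\rho^2 . \tag{A.6}
$$

Call $h$ *$j$-small* if $Q_j(h)+n\lambda\|h_{S^c}\|_1\le C'n\rho^2$, where $C'$ is an absolute constant. By (3.1), $\rho^2(L_1+t)\le2n\lambda^2/C_0$. So once $C_0$ is large in terms of $C'$, every small $h$ satisfies
$$
\|h_{S^c}\|_1\le b,\qquad t\|h_{S^c}\|_1^2\le n\rho^2 . \tag{A.7}
$$

**Step 3: the first pass.** By (A.6), $\hat h_j=\hat\gamma_j-\gamma^*$ is $j$-small. Put
$$
\xi_{j,i}=(M_j\mathbf Z\hat h_j)_i^2/(M_j)_{ii},\qquad i\le j.
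$$
These variables are permuted along with the first $j$ observations. Their sum is at most $2Q_j(\hat h_j)\le Cn\rho^2$. By (A.1), (A.5) and (A.7), $\xi_{j,j}=(a_j^T\hat h_j)^2\le Cn\rho^2/t$. Lemma 1(b) gives
$$
E:=\sum_{j>n_0}(a_j^T\hat h_j)^2\le Cn\rho^2 . \tag{A.8}
$$

**Step 4: the second pass.** Put $\tilde h_j=\tilde\gamma_j-\gamma^*$. We have $G_j(\tilde\gamma_j)\le G_j(\gamma^*)\le G_{n_0}(\gamma^*)+E$. Applying (A.6) to $G_{n_0}$ gives
$$
\tfrac12Q_{n_0}(\tilde h_j)+\tfrac12n\lambda\|(\tilde h_j)_{S^c}\|_1+\sum_{n_0<i\le j}\{a_i^T(\tilde h_j-\hat h_i)\}^2\le Cn\rho^2 .
$$
By (A.8), $\tilde h_j$ is therefore $j$-small, after enlarging $C'$.

Let $h=\tilde\gamma_j-\tilde\gamma_{j-1}$. Optimality of $\tilde\gamma_{j-1}$, (A.7) and Lemma 4 give
$$
G_{j-1}(\tilde\gamma_j)-G_{j-1}(\tilde\gamma_{j-1})\ge Q_{j-1}(h)+\frac{50}{2e}\|h_{S^c}\|_1^2\ge(a_j^Th)^2 ,
$$
where the last inequality is (A.5). Consequently,
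$$
\min G_j-\min G_{j-1}\ge(a_j^Th)^2+\{a_j^T(\hat\gamma_j-\tilde\gamma_j)\}^2\ge\tfrac12\{a_j^T(\hat\gamma_j-\tilde\gamma_{j-1})\}^2 . \tag{A.9}
$$
The left sides sum to at most $G_n(\gamma^*)-\min G_{n_0}$, which is at most $E+Cn\rho^2$ by (A.6). Using (A.8) again,
$$
\sum_{j>n_0}(a_j^T\tilde h_{j-1})^2\le Cn\rho^2 . \tag{A.10}
$$

**Step 5: the population error.** Write $\theta_j(\tilde h_j)=(f_j,\tilde h_j)$, and let $g_j$ be the corresponding function. For the untrimmed $U_j$, set $\xi_j=g_{j-1}(U_j)^2\mathbf 1\{U_j\in\mathcal R\}$.

By (A.1), $\xi_j\le2(a_j^T\tilde h_{j-1})^2$. On the event that item 1 holds and $\tilde h_{j-1}$ is $(j-1)$-small, (A.4) and (A.7) give $\xi_j\le Cn\rho^2/t$. This event is determined by the first $j-1$ observations. Apply Lemma 1(a) to $\xi_j$ times its indicator. With (A.10), we obtain
$$
\sum_{j=n_0}^{n-1}\mathbb E_U[g_j(U)^2\mathbf 1_{\mathcal R}]\le Cn\rho^2 .
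$$

Condition C and item 4 give $\mathbb P_U(\mathcal R^c)\le2t/n$ and $\mathbb E_U[\|W\|_K^2\mathbf 1_{\mathcal R^c}]\le2\kappa^2t/n$. Thus
$$
\mathbb E_U[g_j^2\mathbf 1_{\mathcal R^c}]\le\frac{4t}n\Big\{2k\|\tilde h_j\|_2^2+2\|(\tilde h_j)_{S^c}\|_1^2+\kappa^2\|f_j\|_K^2\Big\}\le\tfrac12\|g_j\|^2+C\rho^2 .
$$
The last step uses Condition A, (3.1), (A.7) and $n\mu^2\|f_j\|_K^2\le Q_j(\tilde h_j)$. It follows that
$$
\sum_{j=n_0}^{n-1}\{\|g_j\|^2+\mu^2\|f_j\|_K^2\}\le Cn\rho^2 . \tag{A.11}
$$
Condition A and convexity now give $\Lambda^2\|\bar\gamma-\gamma^*\|_2^2\le C\rho^2$. The $\ell_1$ bound follows from Cauchy–Schwarz on $S$ and smallness on $S^c$.

**Step 6: the ridge term.** The prediction error of the $j$th pair in the output is $g_j+\langle W,\eta_j\rangle_K$, where $\eta_j=T_j(\mathbf Wf^*+\varepsilon)-f^*$. Put $B=n\mu^2+d(\mu)$. The normal equations give
$$
\|\mathbf WT_j\varepsilon\|_2^2+n\mu^2\|T_j\varepsilon\|_K^2=\varepsilon^T(I-M_j)\varepsilon , \tag{A.12}
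$$
where the first norm is over $j$ entries. Since $\|T_j\mathbf Wf^*\|_K\le1$, Lemma 3 yields $n\mu^2\|\eta_j\|_K^2\le CB$ for all $j$.

By (A.1),
$$
\sqrt{m_j}\,\langle W_j,\eta_{j-1}\rangle_K=-(\mathbb D\mathbf Wf^*)_j+\{(\operatorname{diag}\mathbb D-\mathbb D)\varepsilon\}_j .
$$
The matrix $\operatorname{diag}\mathbb D-\mathbb D$ has operator norm at most $2$. Its $j$th row has squared norm at most $1-m_j$. Lemma 3 and Lemma 1(b), with $\xi_{j,i}=1-(M_j)_{ii}$, give $\sum_{j>n_0}(1-m_j)\le3\{2d(\mu)+t\}$. Gaussian concentration, conditionally on the design, then gives
$$
\sum_{j>n_0}\langle W_j,\eta_{j-1}\rangle_K^2\le CB .
$$

Each summand is at most $\kappa^2\|\eta_{j-1}\|_K^2\le CB/t$. Lemma 1(a), applied as in Step 5, bounds the summed population errors on $\{\|W\|_K\le\kappa\}$ by $CB$. On the complement, Condition C bounds each error by $\kappa^2t\|\eta_j\|_K^2/n\le CB/n$. Combining this with (A.11) and averaging proves the prediction bound. ∎

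### A.2 Proof of Theorem 2

Trim as before, and put $B=n\mu^2+d(\mu)+kL_0+R^2k(L_0+t)$.

**First pass.** Let $\hat\theta_j$ be a least squares fit to the first $j$ observations over
$$
\{\|f\|_K\le1,\ \|\gamma\|_0\le k,\ \|\gamma\|_2\le R\}.
$$
Break ties between supports by a fixed order, which determines the fitted values uniquely.

Write $\hat\theta_j-\theta^*=(f,h)$, $V=V_j(f,h)$, and let $x\in\mathbb R^j$ have entries $g_{(f,h)}(U_i)$. Optimality gives $V\le2\langle\varepsilon,x\rangle+4n\mu^2$. The ridge normal equations give
$$
\langle\varepsilon,x\rangle=\langle\varepsilon,M_j\mathbf Zh\rangle+\big\{\langle\mathbf WT_j\varepsilon,x\rangle+n\mu^2\langle T_j\varepsilon,f\rangle_K\big\}.
$$

The vector $M_j\mathbf Zh$ has squared norm at most $V$. It lies in one of at most $\binom pk^2\le e^{2kL_0}$ subspaces of dimension at most $2k$, which depend only on the design. By Gaussian concentration and a union bound, the first term is at most $C\sqrt{(kL_0+t')V}$ for all $j$. By Cauchy–Schwarz, (A.12) and Lemma 3, the term in braces is at most $C\sqrt{(d(\mu)+t')V}$. Thus $\|x\|_2^2\le CB$.

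Let $\Theta=\{\|f\|_K\le1,\ \|\gamma\|_1\le\sqrt kR\}$, a convex set containing $\theta^*$ and every $\hat\theta_j$. For $\theta\in\Theta$ and $\|W\|_K\le\kappa$,
$$
g_{\theta-\theta^*}(U)^2\le8(kR^2+\kappa^2)\le8B/t . \tag{A.13}
$$
Lemma 1(b) therefore gives $\sum_{j>n_0}g_{\hat\theta_j-\theta^*}(U_j)^2\le CB$.

**Second pass.** Put $\beta=1+1/L_0$ and
$$
\Psi(f,\gamma)=2\kappa^2\|f\|_K^2+2L_0\,p^{2/(L_0+1)}\|\gamma\|_\beta^2 .
$$
Hölder's inequality gives $\Psi(\theta^*)\le2\kappa^2+2e^2L_0kR^2\le CB$.

For $1<\beta\le2$, the Bregman divergence of $\|\cdot\|_\beta^2$ at an increment $h$ is at least $(\beta-1)\|h\|_\beta^2$ (Ball, Carlen and Lieb, 1994). Hence the divergence of $\Psi$ at an increment $(f,h)$ is at least $2\kappa^2\|f\|_K^2+2\|h\|_1^2$. This dominates $g_{(f,h)}(U_i)^2$ for every trimmed $U_i$.

Let $\tilde\theta_j$ minimize $\Psi(\theta)+\sum_{n_0<i\le j}g_{\hat\theta_i-\theta}(U_i)^2$ over $\Theta$. The argument of (A.9) applies, and summing gives
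$$
\tfrac12\sum_{j>n_0}g_{\hat\theta_j-\tilde\theta_{j-1}}(U_j)^2\le\Psi(\theta^*)+\sum_{j>n_0}g_{\hat\theta_j-\theta^*}(U_j)^2\le CB .
$$
Thus $\sum_{j>n_0}g_{\tilde\theta_{j-1}-\theta^*}(U_j)^2\le CB$.

By (A.13) and Lemma 1(a), the summed population errors on $\{\|W\|_K\le\kappa\}$ are at most $CB$. On the complement, Condition C bounds each error by $8(kR^2+\kappa^2)t/n$. The average $\check g$ of $g_{\tilde\theta_j}$ over $n_0\le j<n$ therefore satisfies the claim. ∎

### A.3 Proof of Theorem 3

Put $\tau=(t/n)^{1-2/q}$.

**Upper bounds in (a).** Apply Theorems 1 and 2 with the confidence parameter increased by a constant. Since $\log n\le\log p+\log(n/k)$, the assumption on $n$ implies the first line of (3.1).

Take $\kappa\asymp(n/t)^{1/q}$, $\mu^2=\nu^2+C\tau$ and the smallest admissible $\lambda$. Theorem 1 gives the bound on $R_\gamma$.

For $R_g$, compute $\bar\gamma$ from half the sample, and let $\gamma^\circ$ keep its $k$ largest entries in absolute value. Then $\gamma^*-\gamma^\circ$ is $2k$-sparse, and with the required probability
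$$
\|\gamma^*-\gamma^\circ\|_2^2\le4\|\bar\gamma-\gamma^*\|_2^2\le R^2:=C(\nu^2+\tau+kL_0/n).
$$
Apply Theorem 2 to the other half, with responses $Y-Z^T\gamma^\circ$ and $\mu^2\asymp n^{-2r/(2r+1)}+\tau$, and add back $Z^T\gamma^\circ$. The bound follows because $k(L_0+t)/n\lesssim1$ and $\nu\le1$.

**Lower bounds in (a).** It suffices to prove each term separately. Let $\varphi_1,\varphi_2,\ldots$ be eigenfunctions of $L_K$ that are orthonormal in $\mathcal H_K$. Any random element in the span of finitely many of them can be realized as $W$. Let $\sigma\in\{\pm1\}^p$ and $\sigma'_1,\sigma'_2,\ldots$ consist of independent uniform signs.

*The two classical terms.* Take $Z=\sigma$ and $W=c\sum_{\ell\le m}\ell^{-r}\sigma'_\ell\varphi_\ell$, with $m=\lceil n^{1/(2r+1)}\rceil$. This design is admissible for small $c$. The regression functions include isometric copies of all $k$-sparse vectors, and of an $m$-dimensional ball of radius $cm^{-r}$.

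The Kullback–Leibler divergence is $n\|g-g'\|^2/2$. The usual sparse and dense Varshamov–Gilbert packings, with Tsybakov (2009, Theorems 2.2 and 2.5), give the terms $kL_0/n$ and $n^{-2r/(2r+1)}$ with probability exceeding $1/16$. The first applies to both losses.

For the other terms, let $\mathcal A$ be an independent event of probability $\pi=t/(4n)\le1/2$. No observation falls in $\mathcal A$ with probability $(1-\pi)^n\ge\sqrt\delta$. Suppose two regression functions agree off $\mathcal A$. Then, under one of them, any estimator errs by at least half their distance with probability at least $\sqrt\delta/2>\delta$.

*The moment term.* Put $\omega=\frac12\pi^{1/2-1/q}$ and $Z=\sigma$. Let $W=\omega Z_1\varphi_1$ off $\mathcal A$, and $W=\omega\pi^{-1/2}\sigma'_1\varphi_1$ on $\mathcal A$. Then $\mathbb E\|W\|_K^q\le1$ and $s_1\le1$. With $x=\omega\langle f,\varphi_1\rangle_K$,
$$
\|g_{(f,h)}\|^2=\sum_{l>1}h_l^2+(1-\pi)(h_1+x)^2+\pi h_1^2+x^2\ge\tfrac13\|h\|_2^2 ,
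$$
so Condition A holds with $\nu=0$.

The parameters $0$ and $(-\varphi_1,(\omega,0,\ldots,0))$ give the same regression function off $\mathcal A$. Both squared distances are at least $\omega^2\asymp\tau$. Choosing $\omega^2\asymp\pi\log(1/\pi)$ instead gives Gaussian tails, and proves the remark about $\log n/n$ in Section 3.1.

*The dependence terms.* Let $h_0=\mathbf 1_S/\sqrt k$. Off $\mathcal A$, take
$$
Z=\sigma\,\mathbf 1\{|\sigma^Th_0|\le4\},\qquad W=\tfrac\nu4(Z^Th_0)\varphi_1 .
$$
On $\mathcal A$, take $Z=\sigma_1(1,\ldots,1)^T$ and $W=0$.

For a unit vector $h$, we have $\mathbb E(\sigma^Th)^4\le3$ and $\mathbb P(|\sigma^Th_0|>4)\le1/16$. Cauchy–Schwarz gives $\mathbb E(Z^Th)^2\ge(1-\pi)(1-\sqrt3/4)\ge1/4$. Since $\|W\|_K\le\nu$, this design is admissible.

The parameters $0$ and $(-\varphi_1,\nu h_0/4)$ give the same regression function off $\mathcal A$. Their squared distances are $\nu^2k\pi/16$ for prediction and $\nu^2/16$ for the coefficients.

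**Part (b).** Choose integers with $2^D\le p<2^{D+1}$ and $2^{D_0}\le k<2^{D_0+1}$. Take $X=0$. Let $x$ be uniform on $\mathbb F_2^D$, and let $\chi$ independently take the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Let $Z$ be $\chi$ times the vector of all Walsh characters at $x$, padded with independent signs. Then $\mathbb EZZ^T=I/2$.

A function constant on the cosets of a subspace of codimension $D_0$ is a combination of at most $k$ characters. We exhibit a finite family of $k$-sparse functions whose member cannot be identified with error probability $\delta$, even from $(x_i,\chi_i)$ and noiseless responses. Multiplying the family by an arbitrarily large constant then proves (b).

*Case 1: $\log(p/k)\le2\log(k/\delta)$.* For small $c$, we have $n\le(k/8)\log_2(k/\delta)$. Fix one such subspace, and give its $2^{D_0}$ cosets independent uniform values in $\{0,1\}$. Let $N$ count the cosets containing no $x_i$ with $\chi_i\ne0$. Then
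$$
\mathbb EN=2^{D_0}(1-2^{-D_0-1})^n\ge2^{D_0}\,2^{-n/2^{D_0}}\ge\delta^{1/4}/2 .
$$
The events counted by $N$ are pairwise negatively correlated, so $\mathbb P(N>0)\ge\mathbb EN/(1+\mathbb EN)\ge\delta^{1/4}/3$. The identification error is at least $\delta^{1/4}/6>\delta$.

*Case 2: $\log(p/k)>2\log(k/\delta)$.* Now $D-D_0\ge7$, and $n\le2^{D_0}(D-D_0)/12$ for small $c$. If $D_0\ge1$, take the indicator of a uniformly random subspace of codimension $D_0$. There are at least $2^{D_0(D-D_0)}$ such subspaces. A fixed nonzero point belongs to the subspace with probability at most $2^{-D_0}$, so each observation carries at most $3D_02^{-D_0}$ bits. Fano's inequality gives an error probability of at least $1-\frac14-\frac17$.

If $D_0=0$, take a uniformly random character. It has $D$ bits of entropy and each observation carries at most one bit, so the same conclusion holds. ∎

## Appendix B. Technical Lemmas

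**Lemma 1.** *Let $B,u>0$.*

*(a) Let $\xi_j\in[0,B/u]$ be adapted to a filtration, and let $\bar\xi_j$ be its conditional mean given the past. Each of the inequalities*
$$
\sum\xi_j\le2\sum\bar\xi_j+B,\qquad\sum\bar\xi_j\le2\sum\xi_j+2B
$$
*holds with probability at least $1-e^{-u}$.*

*(b) For $n_0<j\le n$, let $(\xi_{j,i})_{i\le j}$ be nonnegative functions of the first $j$ observations that are permuted along with them. Outside an event of probability $e^{-u}$, if $\sum_i\xi_{j,i}\le B$ and $\xi_{j,j}\le B/u$ for all $j$, then $\sum_j\xi_{j,j}\le3B$.*

*Proof.* For $x\in[0,1]$, we have $e^x\le1+2x$ and $e^{-x}\le1-x/2$. Hence the exponentials of the partial sums of $(u/B)(\xi_j-2\bar\xi_j)$ and of $(u/B)(\bar\xi_j/2-\xi_j)$ are supermartingales. Markov's inequality gives (a).

For (b), let $\mathcal G_j$ be generated by the unordered first $j$ observations and by each later observation. These fields increase as $j$ decreases. The variable
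$$
\min(\xi_{j,j},B/u)\,\mathbf 1\Big\{\sum_i\xi_{j,i}\le B\Big\}
$$
is $\mathcal G_{j-1}$-measurable. By exchangeability, its mean given $\mathcal G_j$ is at most $B/j$. Apply (a) in reverse time, using $\sum_{n_0<j\le n}1/j\le1$. ∎

**Lemma 2.** *Let $\mathbb B$ be a fixed matrix with $p$ columns of norm at most $\sqrt n$, and let $\varepsilon$ be standard Gaussian. With probability at least $1-e^{-u}$, for all $h$,*
$$
\langle\varepsilon,\mathbb Bh\rangle\le(3\sqrt k+\sqrt{2u})\|\mathbb Bh\|_2+\sqrt{2nL_0}\,\|h_{S^c}\|_1 .
$$

*Proof.* Let $P$ project onto the orthogonal complement of the columns indexed by $S$. Put $\mathcal K=\{x:\|\mathbb B^TPx\|_\infty\le\sqrt{2nL_0}\}$.

By the inequality of Šidák (1967), the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Thus $\mathbb P(\varepsilon\in\mathcal K)\ge(1-e^{-L_0})^p\ge e^{-k}$. Gaussian concentration for the lower tail gives $\mathbb E\operatorname{dist}(\varepsilon,\mathcal K)\le\sqrt{2k}$.

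It follows that $\mathbb E\operatorname{dist}(\varepsilon,P\mathcal K)\le\sqrt k+\sqrt{2k}$. This distance is therefore at most $3\sqrt k+\sqrt{2u}$ with probability at least $1-e^{-u}$. Finally, every $x\in P\mathcal K$ satisfies $\langle x,\mathbb Bh\rangle\le\sqrt{2nL_0}\|h_{S^c}\|_1$. ∎

**Lemma 3.** *Suppose that $\kappa^2\le n\mu^2$. With probability at least $1-2e^{-t}$, for all $j\le n$,*
$$
\operatorname{tr}(I-M_j)\le2d(\mu)+t,\qquad\varepsilon^T(I-M_j)\varepsilon\le C\{d(\mu)+t'\}.
$$

*Proof.* Let $d_0=\#\{\ell:s_\ell>\mu^2\}$. Let $W_i^\perp$ be the component of the trimmed $W_i$ orthogonal to the first $d_0$ eigenvectors of $\mathbb E[W\otimes W]$. The matrix $\mathbb K_j$ differs from the Gram matrix of these components by a matrix of rank at most $d_0$. Eigenvalue interlacing gives
$$
\operatorname{tr}(I-M_j)\le d_0+\sum_{i\le n}\|W_i^\perp\|_K^2/(n\mu^2).
$$
The summands lie in $[0,1]$, and their means sum to at most $d(\mu)-d_0$. Lemma 1(a) gives the first bound. The second follows from Gaussian concentration of $\|(I-M_j)^{1/2}\varepsilon\|_2$ and a union bound over $j$. ∎

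**Lemma 4.** *Suppose that $\gamma_{S^c}$ and $(\gamma+h)_{S^c}$ have $\ell_1$ norm at most $b$. For every subgradient $w$ of $\Omega$ at $\gamma$,*
$$
\Omega(\gamma+h)-\Omega(\gamma)-w^Th\ge\frac\alpha{2eb}\|h_{S^c}\|_1^2 .
$$

*Proof.* By convexity, we may discard the coordinates in $S$ and the $\ell_1$ part of $\Omega$. What remains is $\sum_{l\notin S}|x_l|^{1+\alpha}/\{(1+\alpha)b^\alpha\}$, whose derivative along the segment is absolutely continuous. At almost every point $x$ of the segment, its second derivative is
$$
\alpha b^{-\alpha}\sum_{l\notin S,\,h_l\ne0}h_l^2|x_l|^{\alpha-1}\ge\frac{\alpha b^{-\alpha}\|h_{S^c}\|_1^2}{\sum_{l\notin S}|x_l|^{1-\alpha}}\ge\frac\alpha{eb}\|h_{S^c}\|_1^2 .
$$
We used Cauchy–Schwarz, and then $\sum_{l\notin S}|x_l|^{1-\alpha}\le p^\alpha b^{1-\alpha}\le eb^{1-\alpha}$. Taylor's formula finishes the proof. ∎

**Lemma 5.** *Under the assumptions of Theorem 1, fix $w\in\mathbb R^S$ and $s\in\{t,t'\}$. Then (A.2) holds, with an absolute constant, with probability at least $1-e^{-s}$.*

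*Proof.* **One batch.** Put $v=\|w\|_2/\Lambda$. By Condition A and $\mu\ge\nu$, the map $(g_\theta,\mu f)\mapsto w^Th_S$ is a well-defined linear functional of norm at most $v$ on a subspace of $L_2(\mathbb P)\oplus\mathcal H_K$. Riesz representation gives a function $\psi(U)$, linear in $w$, such that
$$
\mathbb E\psi^2\le v^2,\qquad\mathbb E[\psi Z_S]=w,\qquad\mathbb E[\psi Z_{S^c}]=0,\qquad\|\mathbb E[\psi W]\|_K\le\mu v .
$$

Let $P_N$ denote the average over a fresh batch of size $N\le n$. Let $u\ge1$ satisfy $u/N\ge t/n$, and put
$$
\bar\psi=\psi\,\mathbf 1\{|\psi|\le v\sqrt{N/u},\ \|W\|_K\le\kappa\}.
$$
In particular, $\bar\psi$ vanishes on trimmed observations. By Chebyshev's inequality and Condition C, the discarded event has probability at most $2u/N$. The integral of $\|W\|_K^2$ over it is at most $2\kappa^2u/N$.

Consider the vectors $Z_S$, $Z_{S^c}$ and $W$, with the norms $\ell_2$, $\ell_\infty$ and $\|\cdot\|_K$ respectively. Where $\bar\psi\ne0$, they are bounded by $H=\sqrt k$, $1$ and $\kappa$. For each such vector $\Xi$, Cauchy–Schwarz gives
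$$
\|\mathbb E[(\psi-\bar\psi)\Xi]\|\le vH\sqrt{2u/N}.
$$

The expected norm of $(P_N-\mathbb E)\bar\psi\Xi$ is at most $vH/\sqrt N$ in the two Hilbert norms. In $\ell_\infty$ it is at most $Cv\sqrt{L_1/N}$, by symmetrization and the sub-Gaussian maximal inequality.

We use the following form of the inequality of Bousquet (2002). For i.i.d. random vectors $\zeta$ in a separable Banach space, with probability at least $1-e^{-u}$,
$$
\|(P_N-\mathbb E)\zeta\|\le2\mathbb E\|(P_N-\mathbb E)\zeta\|+C\Big\{\sqrt{u\,\mathbb E\|\zeta\|^2/N}+\frac uN\operatorname{ess\,sup}\|\zeta\|\Big\}.
$$
For $\zeta=\bar\psi\Xi$, the term in braces is at most $2vH\sqrt{u/N}$. Apply also Lemma 1(a) to $\bar\psi^2$, and put $w'=w-P_N\bar\psi Z_S$. With probability at least $1-4e^{-u}$,
$$
\begin{aligned}
\|w'\|_2&\le Cv\sqrt{ku/N},&\|P_N\bar\psi Z_{S^c}\|_\infty&\le Cv\sqrt{(L_1+u)/N},\\
P_N\bar\psi^2&\le3v^2,&\|P_N\bar\psi W\|_K&\le v\big(\mu+C\kappa\sqrt{u/N}\big).
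\end{aligned}\tag{B.1}
$$
Call the batch *successful* if (B.1) holds. We have the identity
$$
(w-w')^Th_S=P_N[\bar\psi g_\theta]-\langle P_N\bar\psi Z_{S^c},h_{S^c}\rangle-\langle P_N\bar\psi W,f\rangle_K .
$$
Hence a successful batch among the first $n_0$ observations, with $u\le4s$, gives
$$
|(w-w')^Th_S|\le C\|w\|_2\sqrt{n/N}\,\Delta_s(\theta)\quad\text{for all }\theta . \tag{B.2}
$$

**Iteration.** Put $J=\lceil\log_2n\rceil\le2t'$. For $0\le l<J$, set
$$
N_l=\lceil n(2^{-l}+J^{-1})/32\rceil,\qquad x_l=4sN_l/n,\qquad u_l=3+x_l .
$$
For large $C_0$, we have $\sum_lN_l\le n/8$, $u_l\le4s$, and $t/n\le u_l/N_l\le Ct'/n$.

Extend the first $n_0$ observations to an infinite i.i.d. sequence, and start from $w_0=w$. At stage $l$, draw fresh batches of size $N_l$ until one is successful for $w_l$ with $u=u_l$. Then set $w_{l+1}=w_l'$. By (B.1) and (3.1), $\|w_{l+1}\|_2\le\|w_l\|_2/2$.

Given the past, the number $A_l$ of attempts at stage $l$ is geometric, with failure probability $\pi_l\le4e^{-u_l}\le e^{-x_l}/2$. Its conditional exponential moment therefore satisfies
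$$
\mathbb Ee^{x_lA_l}=\frac{(1-\pi_l)e^{x_l}}{1-\pi_le^{x_l}}\le e^{2x_l}.
$$
The total number $T=\sum_lN_lA_l$ of observations used thus obeys $\mathbb Ee^{4sT/n}\le e^s$. Hence $\mathbb P(T>n/2)\le e^{-s}$.

On $\{T\le n/2\}$, sum (B.2) over the stages. We have $\sum_l2^{-l}\sqrt{n/N_l}\le C$ and $\|w_J\|_2\le\|w\|_2/n$, which gives (A.2). ∎
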